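\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exam}{Example}
\newenvironment{example}{\begin{exam}}{\hfill$\triangleleft$\end{exam}}

\makeatletter
\renewcommand*{\@seccntformat}[1]{\csname the#1\endcsname.\quad}
\makeatother

\begin{document}

\title{Belief identification by replication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The main theorem of \citet{Tsakas2022} recovers the beliefs of an agent with state-dependent utilities from her conditional beliefs about a proxy whose distribution is known. We derive it from a single identity: if a bet on the proxy and a unit bet on an event have the same expected payoff conditional on every state, then the probability of the event is the known mean of the first bet. No intermediate lemma is needed. Our hypothesis is linear independence of the conditional beliefs, which the original paper treats as equivalent to its strong correlation condition, and which its later version adopts. We show that the two conditions differ, that the theorem is false under strong correlation alone, and that our proof covers every case in which its conclusion holds.
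\end{abstract}

\section{Introduction}

\subsection{Problem statement}

An agent may pay a lot for a bet on some state because she finds the state likely, or because money is worth more to her there. Her choices among such bets cannot separate the two explanations \citep{KSV1983,Dreze1987}. The usual illustration is a wife whose husband is paralyzed. She values money differently if he recovers, so her betting odds do not reveal how likely she thinks recovery is.

\citet{Tsakas2022} gets around this difficulty with a \textit{proxy}: a second variable that has a known distribution, is correlated with the state, and does not matter to the agent once the state is given. For instance, a fair coin may decide whether the husband receives a drug or a placebo. The wife's beliefs about the coin, conditional on each health outcome, can be elicited with standard tools. Tsakas's main theorem says that they determine her belief about the outcome itself.

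The existing proof reconstructs everything that the agent believes before it extracts the number of interest. A lemma shows that the distribution of the proxy is a mixture of the conditional beliefs in only one way, recognizes the weights as her marginal belief about the state, and assembles her joint belief. The theorem then follows by conditioning. We ask whether the desired probability can be reached directly.

\subsection{Our contribution}\label{S:contribution}

The answer can be seen with the numbers of the original paper. The wife assigns probability $1/8$ to the placebo given recovery, and $3/4$ given paralysis. Compare two tickets:
\begin{quote}
Ticket A pays \$100 if the husband takes the placebo and recovers.\\
Ticket B pays \$15 if he takes the drug, and loses \$5 if he takes the placebo.
\end{quote}
Given recovery, each has expected payoff \$12.50. Given paralysis, each has expected payoff zero. So their overall expected payoffs are equal, whatever she believes about recovery. But ticket B is a bet on a fair coin, with mean \$5. Hence she assigns probability $5\%$ to placebo and recovery, and $10\%$ to recovery given the placebo.

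We call ticket B a \textit{replica}. The general proof is the same argument: \textit{choose a replica and take its mean} (Theorem \ref{T:main}). It has one displayed equation and no lemma. It does not argue that mixture weights are unique, and it does not compute the marginal or the joint belief along the way. When payments are lottery tickets, it does not even need the conditional beliefs, because a replica is recognized from one indifference per state (Section \ref{S:practice}). The earlier proof is itself short, and ours is dual to it. What we remove is its intermediate stages; finding a replica numerically still means solving linear equations.

The hypothesis needs a word of warning. \citet{Tsakas2022} gives it in two forms, strong correlation and linear independence, and asserts that they are equivalent. His proof uses the second, and so does ours. The equivalence fails with three states, and \textit{under strong correlation alone the theorem is false} (Example \ref{EX:counter}). No true case is lost by the correction, since beliefs are never identified when linear independence fails (Theorem \ref{T:converse}).

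\subsection{Literature review}

Two groups of papers are relevant. The first concerns belief identification with state-dependent utilities. Earlier solutions use hypothetical preferences \citep{KSV1983}, the agent's influence over the state \citep{Dreze1987}, or stochastic choice under different information \citep{Lu2019}. The closest work is \citet{Tsakas2022} and its successor, \citet{Tsakas2025}. The latter replaces strong correlation with linear independence and shows that this condition is necessary as well as sufficient. It also proceeds by first recovering the joint belief and then conditioning.\footnote{Our description of \citet{Tsakas2025} is based on its arXiv version. We have not checked the appendix of the journal version.} Thus the method, the correct hypothesis and its necessity are all due to Tsakas. We add the direct proof, the counterexample to the earlier formulation, and a converse that applies event by event.

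The second group supplies the mathematics. The original proof is an instance of the link between linear independence and identifiability of finite mixtures \citep{YakowitzSpragins1968}. Ours uses an equally classical device, viz., a function of an observable with prescribed conditional means. This device underlies the randomized response estimator of \citet{Warner1965}, the side bets of \citet{CremerMcLean1988}, and causal identification with proxies in \citet{Miao2018}. The observation that it can identify one functional of an otherwise unidentified object is also known \citep[e.g.,][]{SeveriniTripathi2012}. We borrow the idea from this literature, but invoke none of its results.

\subsection{Structure of the paper}

Section \ref{S:problem} sets up the model. Section \ref{S:replication} states the main result and explains why its hypothesis cannot be weakened. Section \ref{S:practice} expresses replicas in terms of choices. Appendix \ref{S:proofs} contains the proofs of the two theorems. Appendix \ref{S:foundations}, which these proofs do not use, treats the case where preferences are the only data.

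\section{The identification problem}\label{S:problem}

An agent has a full-support belief $\mu$ on a finite state space $S=\{s_1,\dots,s_K\}$. She evaluates an act $f:S\to Q$, where $Q$ is a convex set of consequences, by $\sum_s\mu(s)u_s(f(s))$. Only the products $\mu(s)u_s$ enter this expression, which is why her choices do not reveal $\mu$.

Now let $T$ be a second finite set, the proxy. The agent maximizes expected utility over acts on $S\times T$, with a joint belief $\pi$ whose marginals are $\pi_S$ and $\pi_T$. We denote her conditional beliefs about the proxy and about an event $G\subseteq S\times T$ by
\[
p_s:=\pi_T(\cdot|s)\qquad\text{and}\qquad \pi(G|s):=p_s\bigl(\{t:(s,t)\in G\}\bigr).
\]
Throughout, we maintain the following assumptions of \citet{Tsakas2022}:
\begin{itemize}
\item[$(P_0)$] \textsc{No stakes in $T$ given $S$:} Incentive-compatible elicitation conditional on a state $s$ returns the actual conditional belief $p_s$.
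\item[$(P_1)$] \textsc{Objective marginal:} The analyst knows $\pi_T$.
\item[$(P_2)$] \textsc{Uninformative event:} For a given $E\subseteq T$ with $\pi_T(E)>0$, we have $\mu=\pi_S(\cdot|E)$.
\end{itemize}
In the wife's problem, $E$ is the placebo. Since $\mu$ has full support, $(P_2)$ implies $\pi_S(s)>0$ and $p_s(E)>0$ for every $s$. A quantity is \textit{identified} if it takes the same value for all agents who satisfy these assumptions, with the given $\pi_T$ and $E$, and who make the same choices as our agent.

The remaining assumption says that the proxy is informative enough about the state. Its two forms are:
\begin{itemize}
\item[$(P_3)$] \textsc{Strong correlation:} $\pi_T(\cdot|A)\neq\pi_T(\cdot|B)$ whenever $A,B\subseteq S$ are nonempty and disjoint.
\item[$(P_3^*)$] \textsc{Linear independence:} The family $(p_s)_{s\in S}$ is linearly independent in $\mathbb{R}^T$.
\end{itemize}
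We compare them in Section \ref{S:sharp}.

\section{Belief identification by replication}\label{S:replication}

\subsection{Main identification result}

A bet on the proxy is a vector $h\in\mathbb{R}^T$. Its mean under $p\in\Delta(T)$ is $\langle h,p\rangle:=\sum_t h(t)p(t)$.

\begin{definition}\textsc{(Replica).}
A bet $h$ is a replica of the event $G\subseteq S\times T$ if
\[
\langle h,p_s\rangle=\pi(G|s)\quad\text{for every } s\in S.
\]
\end{definition}

Both sides depend only on the conditional beliefs. So, by $(P_0)$, the analyst knows which bets are replicas. The bet is a device for calculation and need not be offered to the agent, so her attitude to risk plays no role.

\begin{theorem}[Main identification result]\label{T:main}
Assume $(P_0)$--$(P_2)$ and $(P_3^*)$. Then every event $G\subseteq S\times T$ has a replica $h$, and its probability is identified by $\pi(G)=\langle h,\pi_T\rangle$. In particular, the actual belief is identified by
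\begin{equation}\label{EQ:mu}
\mu(s)=\frac{\pi(\{s\}\times E)}{\pi_T(E)}=\frac{\langle h_s,\pi_T\rangle}{\pi_T(E)},
\end{equation}
where $h_s$ is any replica of $\{s\}\times E$.
\end{theorem}

Equation (\ref{EQ:mu}) is the conclusion of Theorem 1 in \citet{Tsakas2022}. His Lemma 1 now comes as a by-product. Taking $G=\{(s,t)\}$ identifies the joint belief. Moreover, if $\pi_T=\sum_{s'}\lambda_{s'}p_{s'}$, then pairing both sides with a replica of $\{s\}\times T$ gives $\pi_S(s)=\lambda_s$, so the mixture weights are unique.

\subsection{The role of linear independence}\label{S:sharp}

Condition $(P_3^*)$ implies $(P_3)$, because $\pi_T(\cdot|A)$ and $\pi_T(\cdot|B)$ are convex combinations of disjoint subfamilies of $(p_s)_{s\in S}$. With two states the converse holds too, as distinct probability vectors are never proportional. In general, however, $(P_3)$ rules out only those linear relations whose coefficients are proportional to $\pi_S(s|A)-\pi_S(s|B)$ for some $A$ and $B$. The original proof overlooks the remaining ones, and they matter.

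\begin{example}\label{EX:counter}\textsc{(Two wives).}
The husband may recover fully $(s_1)$, partly $(s_2)$, or not at all $(s_3)$. He receives one of two drugs $(t_1,t_2)$ or a placebo $(t_3)$, and $E=\{t_3\}$. Consider two possible wives, who share their conditional beliefs but have different marginals $\pi_S$ and $\tilde\pi_S$:
\[
\begin{array}{c|ccc|cc}
 & p_s(t_1) & p_s(t_2) & p_s(t_3) & \pi_S(s) & \tilde\pi_S(s)\\ \hline
s_1 & 0.6 & 0.2 & 0.2 & 0.5 & 0.2\\
s_2 & 0.4 & 0.4 & 0.2 & 0.1 & 0.7\\
s_3 & 0.2 & 0.6 & 0.2 & 0.4 & 0.1
\end{array}
\]
Both have the marginal $(0.42,0.38,0.20)$ on $T$. The placebo is equally likely in all states, so $(P_2)$ holds with actual beliefs $\mu=\pi_S$ and $\tilde\mu=\tilde\pi_S$.

Both also satisfy $(P_3)$. Indeed, the three conditional beliefs are distinct, and $p_{s_2}$ is the midpoint of the other two. An endpoint is not a mixture of the other two points, so a violation could only involve $\{s_2\}$ and $\{s_1,s_3\}$. It would require $s_1$ and $s_3$ to be equally likely, which neither wife believes.

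Finally, let their utilities for money be $u_s(q)=q/\mu(s)$ and $\tilde u_s(q)=q/\tilde\mu(s)$. These do not depend on $t$, so neither wife has stakes in the proxy given the state. Both evaluate an act by $\sum_{s,t}p_s(t)f(s,t)$, and so they always choose alike. Yet one assigns probability $10\%$ to partial recovery, and the other $70\%$.
\end{example}

The next result shows that replication finds every probability that can be identified at all. The equivalence in part (b) is due to \citet{Tsakas2025}.

\begin{theorem}\label{T:converse}
Assume $(P_0)$--$(P_2)$.
\begin{itemize}
\item[\textup{(a)}] The probability of an event $G\subseteq S\times T$ is identified if and only if $G$ has a replica.
\item[\textup{(b)}] The actual belief $\mu$ is identified if and only if $(P_3^*)$ holds.
\end{itemize}
Both statements remain true if all agents under consideration are required to satisfy $(P_3)$.
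\end{theorem}

Therefore, under either form of the original hypothesis, Theorem \ref{T:main} covers every instance in which the original conclusion is true.

\section{Belief identification in practice}\label{S:practice}

Suppose that we pay in chances of winning a fixed prize, as in \citet{HossainOkui2013}. An expected utility maximizer who has no stakes in $T$ given $S$ values the chance $q\in[0,1]$ at $\alpha_s+\beta_s q$. The coefficients are unknown to us, and we assume only that the prize matters in each state, i.e., $\beta_s\neq0$.

Given an event $G$ and a bet $h$, choose $\varepsilon>0$ so that the acts $\frac12+\varepsilon\mathbf{1}_G$ and $\frac12+\varepsilon h$ take values in $[0,1]$. Conditional on $s$, their expected utilities differ by
\[
\varepsilon\beta_s\bigl(\pi(G|s)-\langle h,p_s\rangle\bigr).
\]
Hence \textit{$h$ is a replica of $G$ exactly when the agent is indifferent between these two acts conditional on every state}. These are ordinary choice data: for each $s$, we compare the two acts after setting both to zero outside $\{s\}\times T$.

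The proof of Theorem \ref{T:main} uses $(P_0)$ only to know which bets are replicas. In this setting, it therefore leads from choices to $\mu(s)$ without a scoring rule, a uniqueness theorem for expected utility, or the values of the conditional beliefs. Once a replica of $\{s\}\times E$ has been found, $K$ indifferences certify the value of $\mu(s)$, however large $T$ is.

\appendix
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\section{Proofs}\label{S:proofs}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:main}}}]
A linear functional can be given arbitrary values on linearly independent vectors, so $G$ has a replica. For any replica $h$, the law of total probability gives
\begin{equation}\label{EQ:identity}
\pi(G)=\sum_{s\in S}\pi_S(s)\langle h,p_s\rangle=\langle h,\pi_T\rangle,
\end{equation}
and the right-hand side is known by $(P_0)$ and $(P_1)$. For (\ref{EQ:mu}), take $G=\{s\}\times E$ and use $(P_2)$.
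\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:converse}}}]
(a) If $G$ has a replica, then (\ref{EQ:identity}) identifies $\pi(G)$. If it has none, there is some $a\in\mathbb{R}^S$ with
\[
\sum_{s\in S}a_sp_s=0\qquad\text{and}\qquad\sum_{s\in S}a_s\pi(G|s)\neq0.
\]
Otherwise, $\sum_s a_sp_s\mapsto\sum_s a_s\pi(G|s)$ would be a well-defined linear functional on the span of the $p_s$, and any linear extension to $\mathbb{R}^T$ would give a replica.

Take $\varepsilon>0$ small enough that all the numbers $c_s:=1+\varepsilon a_s/\pi_S(s)$ are positive. Define a second agent by $\tilde\pi(s,t):=c_s\pi(s,t)$ and $\tilde\mu(s):=c_s\mu(s)$, with all utilities at state $s$ divided by $c_s$. Then
\[
\tilde\pi_T=\pi_T+\varepsilon\sum_{s\in S}a_sp_s=\pi_T .
\]
So $\tilde\pi$ is a probability measure with the required marginal, and $\tilde\pi_S(\cdot|E)=\tilde\mu$ has full support. Every product of a probability and a utility is unchanged, so the two agents make the same choices. They also have the same conditional beliefs, so the second agent inherits $(P_0)$. However,
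\[
\tilde\pi(G)-\pi(G)=\varepsilon\sum_{s\in S}a_s\pi(G|s)\neq0,
\]
and thus $\pi(G)$ is not identified.

(b) Sufficiency is Theorem \ref{T:main}. For necessity, suppose that $\sum_{s'}a_{s'}p_{s'}=0$ with $a_s\neq0$ for some $s$. Pairing this equation with a replica of $\{s\}\times E$ would give $a_sp_s(E)=0$, which is impossible. So there is no such replica, and by (a), $\mu(s)=\pi(\{s\}\times E)/\pi_T(E)$ is not identified.

Finally, $(P_3)$ for the second agent requires finitely many vectors to be nonzero, and each is continuous in $\varepsilon$. If the first agent satisfies $(P_3)$, then so does the second for small $\varepsilon$.
\end{proof}

\section{Decision-theoretic foundations}\label{S:foundations}

Like \citet{Tsakas2022}, we have defined the absence of stakes by the fact that conditional beliefs can be elicited. One may instead define it as utility not depending on $t$, and take preferences as the only data. Section \ref{S:practice} does this for lotteries. For general consequences, the usual route is the uniqueness part of the representation theorem of \citet{Wakker1989}. Here is a direct proof of the known fact that is needed. It compares two sequences of certainty equivalents, in the spirit of the standard sequences of \citet{Krantz1971}.

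\begin{proposition}\label{P:conditional}
Let $Q$ be a convex subset of a Euclidean space. Suppose that preferences over acts $f:S\times T\to Q$ are represented both by $\sum_{s,t}\pi(s,t)u_s(f(s,t))$ and by $\sum_{s,t}\tilde\pi(s,t)\tilde u_s(f(s,t))$, where $\pi_S$ and $\tilde\pi_S$ have full support, and each $u_s$ is continuous and nonconstant. Then the conditional beliefs satisfy $p_s=\tilde p_s$ for every $s\in S$.
\end{proposition}

\begin{proof}[\textup{\textbf{Proof}}]
Fix $s$. By varying acts only on $\{s\}\times T$, we see that $(u_s,p_s)$ and $(\tilde u_s,\tilde p_s)$ represent the same order on $Q^T$. In particular, $u_s$ and $\tilde u_s$ rank consequences alike. After positive affine transformations, we may assume that both equal $0$ at some $z\in Q$ and both equal $1$ at some $w\in Q$. Since $u_s(Q)$ is an interval, every element of $Q^T$ has a certainty equivalent in this order.

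If $p_s\neq\tilde p_s$, pick $t$ with $a:=p_s(t)<\tilde p_s(t)=:b$. Set $x_0=y_0=w$. Let $x_{m+1}$ be a certainty equivalent of ``$x_m$ at $t$, and $z$ elsewhere'', and let $y_{n+1}$ be one of ``$z$ at $t$, and $y_n$ elsewhere''. By induction, for $m,n\geq1$,
\[
u_s(x_m)=a^m,\quad u_s(y_n)=(1-a)^n,\quad \tilde u_s(x_m)=b^m,\quad \tilde u_s(y_n)=(1-b)^n.
\]
The function $\log(1-c)/\log c$ is positive, continuous and strictly increasing on $(0,1)$. So it takes a rational value $m/n$, with $m,n\geq1$, at some $c\in(a,b)$. Then $c^m=(1-c)^n$, and therefore
\[
a^m<(1-a)^n\qquad\text{and}\qquad b^m>(1-b)^n .
\]
Thus $u_s$ and $\tilde u_s$ rank $x_m$ and $y_n$ in opposite ways, a contradiction.
\end{proof}

It follows that any two such representations have the same replicas. Equation (\ref{EQ:identity}) then gives Theorem \ref{T:main} with preferences in place of elicited reports.

\end{document}
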